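\documentclass[11pt]{article}

\usepackage[letterpaper,width=135mm,height=203mm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newenvironment{Proof}{\textsc{Proof.}}{\hspace{8mm}\mbox{\textsc{qed}}\smallskip}
\newcommand{\curlyF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
\textbf{\large Isolation of Dense Graphs and of Almost All Graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For a graph $F$, the $F$-isolation number of a graph $G$ is the least number of vertices whose closed neighborhoods together meet every copy of $F$ in $G$. Caro and Hansberg began the search for the best upper bound on this parameter in connected graphs. We find that bound for almost every graph $F$: if $F$ has $k$ vertices, then every connected graph of order $n\ne k$ has $F$-isolation number at most $n/(k+1)$, and this is sharp. Further, for $n\notin\{k,2k+1\}$ we prove the same bound for every $F$ with minimum degree at least $\lfloor 2k/3\rfloor$. This threshold is best possible for every $k\ge3$.
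\end{abstract}

\section{Introduction}

Let $\curlyF$ be a family of graphs. Caro and Hansberg~\cite{CH} called a set $D$ of vertices of a graph $G$ \textit{$\curlyF$-isolating} if $G-N[D]$ has no subgraph isomorphic to a member of $\curlyF$. The least size of such a set is denoted $\iota(G,\curlyF)$, or $\iota(G,F)$ if the family is a single graph $F$. For $F=K_1$ this is the domination number, and for $F=K_2$ it is the isolation number.

The basic problem of the area is to determine the constant
\[
 c(F)=\limsup_{n\to\infty}\ \max\{\,\iota(G,F)/n : G \text{ is connected and has order } n\,\}.
\]
Several cases were posed in~\cite{CH}, and Borg~\cite{BorgReg} formulated the problem for general families. If $F$ is connected and has order $k$, then $c(F)$ is at least $1/(k+1)$, and a greedy argument shows that it is at most $1/(\Delta(F)+1)$.

The lower bound was shown to be the truth by Ore for $K_1$, by Caro and Hansberg and by \.{Z}yli\'{n}ski for $K_2$, by Borg, Fenech, and Kaemawichanurat for all complete graphs, and by Bartolo, Borg, and Scicluna for $C_4$. Their results include the following.

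\begin{theorem} \textup{\cite{Ore,CH,Zylinski,BFK,BBS}} \label{t:known}
Let $F$ be $K_k$, or let $k=4$ and $F=C_4$. If $G$ is a connected graph of order $n\notin\{k,2k+1\}$, then $\iota(G,F)\le n/(k+1)$.
\end{theorem}

Yan~\cite{Yan} obtained the same bound for the diamond. For $F=K_2$, Boyer and Goddard~\cite{BG} strengthened the bound to a partition into three isolating sets. Building on Lema\'{n}ska et al.~\cite{LMS}, they also found all the extremal graphs. But the lower bound is not always the truth: $c(P_3)=2/7$ by~\cite{BorgConn,ZW}, $c(P_5)=2/9$ by~\cite{CX}, and $c(C_k)\ge 2/(2k+1)$ for $k\ge5$ by~\cite{BorgReg}. As far as we know, $c(F)$ has been determined only for complete graphs and a handful of small graphs.

We show in Section~\ref{s:random} that $c(F)=1/(k+1)$ for almost every graph $F$ of order~$k$. Indeed, the bound $n/(k+1)$ then holds for all connected graphs of order $n\ne k$.

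We also identify a common reason for the cases of Theorem~\ref{t:known} and for the diamond. In Section~\ref{s:dense} we show that the conclusion of Theorem~\ref{t:known} holds whenever $F$ has minimum degree at least $\lfloor 2k/3\rfloor$. The construction in Section~\ref{s:lower} shows that this threshold cannot be lowered for any $k\ge3$.

Both upper bounds use the induction set up in Section~\ref{s:minimal}. The scheme of deleting a closed neighborhood and then handling the exceptional components through their neighbors is that of~\cite{BFK,BorgCycles}. The new difficulty is that a vertex in a copy of $F$ need not dominate that copy, and so the proofs turn on how copies can overlap.

\section{Hooks and Pendants} \label{s:lower}

The lower bounds come from a standard construction, for which we use the terms of~\cite{BG}. Start with a path, whose vertices are the \textit{hooks}. Give each hook its own copy of a connected graph $R$, its \textit{pendant}, and join the hook to one vertex of that copy.

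Take $R=F$. Then an $F$-isolating set contains a vertex of each pendant or its hook. By adding leaves at one hook, we get for every $n>k$ a connected graph of order $n$ with $F$-isolation number at least $\lfloor n/(k+1)\rfloor$. So the bounds $n/(k+1)$ proved below are sharp.

\begin{theorem} \label{t:sharp}
For every $k\ge3$ there is a connected graph $F$ of order $k$ and minimum degree $\lfloor 2k/3\rfloor-1$ such that $c(F)\ge 2/(2k+1)>1/(k+1)$.
\end{theorem}
\begin{Proof}
Write $k=a_1+a_2+a_3$ with $a_1\le a_2\le a_3\le a_1+1$. Obtain $F$ from $K_k$ by deleting the edges of a $K_{a_2,a_3}$. It is connected and has minimum degree $k-1-a_3=\lfloor 2k/3\rfloor-1$.

Obtain $R$ from $C_6$ by replacing the vertices in order by cliques of sizes $a_1,a_2,a_3,a_1,a_2,a_3$, with consecutive cliques completely joined. For each vertex $v$, the graph $R-N[v]$ consists of three consecutive cliques. It is $K_k$ minus some $K_{a_i,a_j}$ with $i\ne j$, and so it contains $F$. In particular $R-v$ contains $F$.

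Now use $R$ as the pendant. An $F$-isolating set needs at least two of the $2k+1$ vertices formed by each pendant and its hook.
\end{Proof}

\section{A Smallest Counterexample} \label{s:minimal}

Call a graph of order $k\ge 3$ \textit{cohesive} if, whenever its vertices are partitioned into a nonempty set $P$ and a set $Q$ with $|Q|\ge2$, some vertex of $P$ has two neighbors in $Q$. A cohesive graph is $2$-connected, as one sees by letting $P$ be a component left by the removal of at most one vertex.

In this section $\curlyF$ is a family of cohesive graphs of order $k$. We write $\iota(G)$ for $\iota(G,\curlyF)$, and put $q=k+1$. We identify induced subgraphs with their vertex sets, and write $N(H)$ for the set of vertices outside $H$ with a neighbor in~$H$.

A \textit{target} is the vertex set of a copy of a member of $\curlyF$. A vertex $v$ \textit{hits} a target if $N[v]$ meets it, and otherwise \textit{misses} it. So $\iota(G)$ is the least number of vertices that together hit all targets. We say $v$ \textit{clears} a vertex $z$ if $v$ hits every target containing $z$. In particular, $v$ clears all of $N[v]$. A target $S$ is \textit{safe} if each vertex of $S$ clears all of $S$. Thus $S$ is unsafe exactly when some vertex of $S$ misses a target that meets $S$.

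\begin{lemma} \label{l:noSafe}
If $J$ is a $2$-connected graph of order $2k+1$ with $\iota(J)\ge2$, then no target of $J$ is safe.
\end{lemma}
\begin{Proof}
Suppose $S$ is safe, and let $O$ be the set of the other $k+1$ vertices. Each vertex of $S$ misses some target, which must lie in $O$. So each vertex of $S$ has at most one neighbor in $O$, and $O-a$ is a target for each $a\in N(S)$. Since $|N(S)|\ge2$, every vertex of $O$ lies in a target inside $O$. It therefore has two neighbors in $O$, and so it hits all the targets inside $O$.

By cohesiveness, a target that meets $S$ has at most one vertex in $O$. Take $a\in N(S)$ and a target $T$ missed by $a$. Then $T$ is neither $S$ nor a subset of $O$, so it has exactly one vertex $c$ in $O$. This vertex has two neighbors in $S$, and so it hits all the targets that meet $S$. Hence $c$ hits every target, a contradiction.
\end{Proof}

Call a connected graph $H$ \textit{exceptional} if $\iota(H)>|H|/q$. An exceptional graph is \textit{small} if it has order $k$, and \textit{large} if it is $k$-regular of order $2k+1$. Note that a small graph is a target.

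For the rest of this section, $G$ is an exceptional graph of order $n>k$ such that every exceptional graph of smaller order is small or large.

Let $H$ be a connected graph of order less than $n$. If it is exceptional, then $|H|\equiv k \pmod q$ and $\iota(H)=(|H|+1)/q$. In every case:
\begin{quote}
$(*)$ For each vertex $w$ of $H$, the targets of $H$ that do not contain $w$ can be hit by $\lfloor |H|/q\rfloor$ vertices of $H$.
\end{quote}
This is clear unless $H$ is large. In that case a vertex outside $N[w]$ misses only one target, and that target contains $w$.

\begin{claim} \label{c:count}
Let $v\in X$ and assume that $v$ clears all of $X$. Call a component of $G-X$ \emph{costly} if it is exceptional and has no neighbor of $v$. Let $b$ be the number of costly components. Let $r$ be the sum, over the other components $H$, of the remainder of $|H|$ modulo $q$. Then

(a) $b\ge |X|-k+r$, and

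(b) no vertex has neighbors in two costly components.
\end{claim}
\begin{Proof}
The vertex $v$ hits the targets that meet $X$, and every other target lies in one component of $G-X$. By $(*)$, a component $H$ that is not costly needs at most $\lfloor |H|/q\rfloor$ further vertices. A costly one needs $(|H|+1)/q$. So
\[
 n+1\le q\,\iota(G)\le q+n-|X|-r+b,
\]
which gives (a).

If (b) fails, then there is a set $Y\subseteq X-v$ with $|Y|\le b-1$ that has a neighbor in every costly component. Use the vertices of $Y$ as well. By $(*)$, a costly component $H$ now needs only $(|H|-k)/q$ further vertices. So
\[
 q\,\iota(G)\le q+q|Y|+n-|X|-kb\le n+1+|Y|-|X|\le n,
\]
a contradiction.
\end{Proof}

We often take $X=N[v]$, and then every exceptional component is costly.

\begin{claim} \label{c:twoConn}
The graph $G$ is $2$-connected.
\end{claim}
\begin{Proof}
Suppose $c$ is a cut-vertex. Let $C_1,\ldots,C_t$ be the components of $G-c$, and let $r_i$ be the remainder of $|C_i|$ modulo $q$. Claim~\ref{c:count} with $X=\{c\}$ gives $\sum r_i\le k-1$.

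Each target is $2$-connected and so lies in some $C_i+c$. If none of the graphs $C_i+c$ is exceptional, then
\[
 \iota(G)\le\sum \lfloor (|C_i|+1)/q\rfloor=\sum\lfloor |C_i|/q\rfloor\le n/q .
\]
So we may assume that $C_1+c$ is exceptional. Then $r_1=k-1$ and the other $r_i$ are zero.

Let $v$ be a neighbor of $c$ in $C_2$, and take $X=\{v,c\}$. No $C_i$ is exceptional, and every component of $C_2-v$ has a neighbor of $v$. So $b=0$ while $r\ge k-1$, contrary to Claim~\ref{c:count}.
\end{Proof}

\begin{claim} \label{c:safe}
If $S$ is a safe target and $G-S$ is connected, then $G-S-y$ is large for some $y\in N(S)$.
\end{claim}
\begin{Proof}
Take a minimal subtree of $G-S$ containing $N(S)$, and let $y$ be a leaf of it (or its only vertex). Then $y\in N(S)$, and the rest of $N(S)$ lies in one component of $G-S-y$. As $y$ is not a cut-vertex, there is no other component.

A neighbor of $y$ in $S$ clears the $k+1$ vertices of $S+y$. So $G-S-y$ is exceptional by Claim~\ref{c:count}. If it were small, then $n=2k+1$, contrary to Lemma~\ref{l:noSafe}.
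\end{Proof}

\begin{claim} \label{c:someUnsafe}
If no proper induced subgraph of $G$ is large, then some target is unsafe.
\end{claim}
\begin{Proof}
Suppose all targets are safe. Choose a target $S$ and a component $M$ of $G-S$ so that $|M|$ is maximum. No other component of $G-S$ contains a target, since removing that target would leave $S\cup M$ connected. So every target not inside $M$ meets $S$.

Let $v\in S$ have a neighbor in $M$. Then $v$ clears $X=V(G)-M$, and $M$ is not costly. By Claim~\ref{c:count} we have $|X|\le k$. That is, $G-S=M$, contrary to Claim~\ref{c:safe}.
\end{Proof}

\section{When the Minimum Degree is High} \label{s:dense}

Our first upper bound is the following.

\begin{theorem} \label{t:dense}
Let $\curlyF$ be a family of graphs of order $k$, each with minimum degree at least $\lfloor 2k/3\rfloor$. If $G$ is a connected graph of order $n\notin\{k,2k+1\}$, then $\iota(G,\curlyF)\le n/(k+1)$.

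Further, if $k\ge5$ and a connected graph of order $2k+1$ violates this bound, then the graph is $k$-regular and $k\equiv1\pmod 3$.
\end{theorem}

Exceptions of order $2k+1$ do occur. For example, take $k=10$, let $\curlyF$ consist of the line graph of $K_5$, and let $G$ be the line graph of $K_7$.

If $k\le3$ then the members of $\curlyF$ are complete, and if $k=4$ then they contain~$C_4$. These cases follow from Theorem~\ref{t:known}. So assume $k\ge5$ and put $d=\lfloor 2k/3\rfloor$. Then $2d>k$. Also $3d\ge 2k-2$, with equality only if $k\equiv 1\pmod 3$.

The members of $\curlyF$ are cohesive. For suppose each vertex of $P$ has at most one neighbor in $Q$, and let $j=|Q|\ge2$. Then $|P|\ge d$, so that $j\le k-d\le d$. Counting the edges between $P$ and $Q$ gives $j(d-j+1)\le k-j$. Hence $2d\le j(d+2-j)\le k$, a contradiction.

Let $G$ be a counterexample to Theorem~\ref{t:dense} of minimum order. Then Section~\ref{s:minimal} applies to $G$.

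\begin{claim} \label{c:overlap}
Let $S$ and $T$ be targets, let $u\in S$ miss $T$, and let $x\in S\cap T$. Then $\deg x\ge k$. If $\deg x=k$, then $N[x]\subseteq S\cup T$ and $k\equiv1\pmod3$.
\end{claim}
\begin{Proof}
The vertices $u$ and $x$ are distinct and nonadjacent, so they have at least $2d-(k-2)$ common neighbors in $S$. None of these is in $T$, where $x$ has at least $d$ more neighbors. This gives at least $3d-k+2\ge k$ neighbors of $x$ in $S\cup T$.
\end{Proof}

\begin{claim} \label{c:move}
Let $H$ be an exceptional component of $G-N[w]$, and let $x\in H$. A component of $G-N[x]$ that does not contain $w$ either lies inside $H$ or is a nonexceptional component of $G-N[w]$.
\end{claim}
\begin{Proof}
Such a component $C$ avoids $N[w]$, so it lies in a component $H'$ of $G-N[w]$. If $H'\ne H$, then $H'$ is disjoint from $N[x]$, and so $C=H'$. A vertex of $N(H')$ is then adjacent to $x$, so it has neighbors in both $H$ and $H'$. By Claim~\ref{c:count}(b), the component $H'$ is not exceptional.
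\end{Proof}

\begin{claim} \label{c:unsafe}
Let $H$ be a small component of $G-N[w]$ that is unsafe. Then $H$ has distinct nonadjacent vertices $u$ and $x$, with $\deg x=k$, such that:

(a) the component $M$ of $G-N[x]$ containing $w$ is exceptional and contains $H-N[x]$; and

(b) every other component of $G-N[x]$ is a component of $G-N[w]$ and has order divisible by $q$.
\end{claim}
\begin{Proof}
Let $u\in H$ miss a target that contains $x\in H$. Then $\deg x\ge k$ by Claim~\ref{c:overlap}. Claim~\ref{c:count} with $X=N[x]$ gives $b\ge 1+(\deg x-k)+r$. By Claim~\ref{c:move}, only $M$ can be exceptional. So $M$ is exceptional, $\deg x=k$, and $r=0$. In particular no component lies inside $H-N[x]$, and the rest follows from Claim~\ref{c:move}.
\end{Proof}

\begin{claim} \label{c:maxDeg}
The maximum degree of $G$ is at most $k$.
\end{claim}
\begin{Proof}
Suppose not. By Claim~\ref{c:count}, if $\deg w>k$ then $G-N[w]$ has at least two exceptional components. Choose such a vertex $w$ and such a component $H$ with $|H|$ minimum, and let $H_2$ be a second exceptional component.

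Suppose $H$ is large. A vertex $x\in H$ with a neighbor outside $H$ has degree more than $k$. So $G-N[x]$ has an exceptional component not containing $w$. By Claim~\ref{c:move} it lies inside $H-x$, contrary to the choice of $H$. Thus $H$ is small.

Suppose $H$ is unsafe, and take $u$, $x$, and $M$ from Claim~\ref{c:unsafe}. Then $M$ contains $H_2$ by Claim~\ref{c:move}, and it also contains $u$. So $M-N[w]$ has more than $k$ vertices. This is impossible whether $M$ is small or large. Thus $H$ is safe.

Since $G-H$ is connected, Claim~\ref{c:safe} gives $y\in N(H)$ such that $J=G-H-y$ is large. Now $J-N[w]$ has $k$ vertices and contains $H_2$, so $H_2$ is small. The previous paragraph, with $H$ and $H_2$ interchanged, shows that $H_2$ is safe in $G$, and hence in~$J$. But a $k$-regular graph of order $2k+1$ is $2$-connected, so this contradicts Lemma~\ref{l:noSafe}.
\end{Proof}

It follows that no proper induced subgraph of $G$ is large. By Claim~\ref{c:someUnsafe} some target is unsafe. So by Claim~\ref{c:overlap}, we have $k\equiv1\pmod3$ and there is a vertex $w$ of degree $k$.

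\begin{claim}
The order of $G$ is $2k+1$.
\end{claim}
\begin{Proof}
By Claim~\ref{c:count}, the graph $G-N[w]$ has a small component $H$. Since $G-H$ is connected, $H$ is unsafe by Claim~\ref{c:safe}. Take $u$, $x$, and $M$ from Claim~\ref{c:unsafe}. Then $M$ is a target missed by $x\in H$, and $u\in H\cap M$. So by Claim~\ref{c:overlap} we have $\deg u=k$ and $N[u]\subseteq H\cup M$.

The set $V_0=N[x]\cup M$ has $2k+1$ vertices and contains $H$. Suppose $G-N[x]$ has a component $C\ne M$, and let $y\in N(C)$. By Claim~\ref{c:unsafe}(b), the vertex $y$ is adjacent to both $x$ and $w$. So it is in neither $M$ nor $H$, and hence $y\in V_0-N[u]$.

By Claim~\ref{c:count}, the graph $G-N[u]$ has a small component. Every vertex outside $V_0$ lies in a connected set of at least $q$ vertices that avoids $N[u]$. So the small component must be the $k$-element set $V_0-N[u]$. But this set contains $y$, which has a neighbor in $C$, a contradiction.
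\end{Proof}

\begin{claim}
The graph $G$ is $k$-regular.
\end{claim}
\begin{Proof}
Every vertex misses some target. So if $\deg v=k$, then $T_v=V(G)-N[v]$ is a target.

Let $z$ be any vertex, and let $T$ be a target that it misses. By Lemma~\ref{l:noSafe}, some $u\in T$ misses a target containing some $x\in T$. We apply Claim~\ref{c:overlap} three times. First, $\deg x=k$, and the target $T_x$ contains both $u$ and $z$. Second, $z\in T_x$ misses $T$ and $u\in T_x\cap T$, so $\deg u=k$. Third, $u\in T_x$ misses $T_u$ and $z\in T_x\cap T_u$, so $\deg z=k$.
\end{Proof}

So $G$ is not a counterexample after all, and Theorem~\ref{t:dense} is proved.

\section{When the Graph is Random} \label{s:random}

We say that \textit{almost every} graph of order $k$ has a property if the proportion of labeled graphs on $k$ vertices with the property tends to $1$ as $k\to\infty$. Our main result is:

\begin{theorem} \label{t:random}
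For almost every graph $F$ of order $k$, every connected graph $G$ of order $n\ne k$ satisfies $\iota(G,F)\le n/(k+1)$. In particular, $c(F)=1/(k+1)$.
\end{theorem}

We first show that, in a smallest counterexample, any two targets are nearly equal or nearly disjoint. We then show that a sparse random set hits most of the targets that share vertices with distant ones.

\subsection{Setting Up}

Let $e(A,B)$ be the number of adjacent ordered pairs in $A\times B$.

\begin{lemma} \label{l:props}
Almost every graph $F$ of order $k$ has the following properties.

(a) The minimum degree is at least $k/2-k^{2/3}$, and any two vertices have at least $k/5$ common neighbors.

(b) For all sets $A$ and $B$ of vertices, $e(A,B)\ge |A||B|/2-k^{7/4}$.

(c) Let $\pi$ be a permutation of $V(F)$ that has no fixed point in $A$ or has none in~$B$. Then for at least $\frac34|A||B|-k^{7/4}$ pairs $(a,b)\in A\times B$, at least one of $ab$ and $\pi(a)\pi(b)$ is an edge.
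\end{lemma}
\begin{Proof}
Part (a) follows from Chernoff's bound. In (b) and (c), all but at most $2k$ pairs are counted with probability $1/2$ and $3/4$ respectively. Changing one edge changes either count by at most $4$.

By McDiarmid's inequality~\cite{McD}, such a function of $m$ independent bits falls $t$ below its mean with probability at most $\exp(-t^2/(8m))$. For $t=k^{7/4}/2$ this is at most $\exp(-k^{3/2}/16)$. There are only $k!\,4^k$ choices of $\pi$, $A$, and $B$.
\end{Proof}

We show that for large $k$ these properties imply the bound. Suppose not. Then for infinitely many $k$ there is a graph $F$ with the properties and a counterexample $G$ for it, which we take to have minimum order.

The graph $F$ is cohesive. For suppose each vertex of $P$ has at most one neighbor in $Q$. By (a), each vertex of $Q$ has at least $k/5-1$ neighbors in $P$, and so $|Q|\le6$. But then any two vertices of $Q$ have a common neighbor in $P$.

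So Section~\ref{s:minimal} applies, and there is no large graph of order less than $n$. Let $K(v)$ be the set of vertices within distance $2$ of $v$ that $v$ clears. Note that $N[v]\subseteq K(v)$, and that any two vertices of a target are within distance $2$.

\begin{claim} \label{c:K}
For every vertex $v$ we have $|K(v)|\le k+6$. In particular, the maximum degree of $G$ is at most $k+5$.
\end{claim}
\begin{Proof}
Take $X=K(v)$ in Claim~\ref{c:count}, and let $H$ be a costly component. As $X$ is connected, so is $G-H$. By Claim~\ref{c:safe}, some $u\in H$ misses a target $T$ that meets~$H$.

If $T\subseteq H\cup N(H)$, then $|N(H)|\ge |N[u]\cap H|\ge k/5$. Otherwise take a vertex of $T\cap H$ and a vertex of $T$ outside $H\cup N(H)$. Their common neighbors lie in $N(H)$, and again $|N(H)|\ge k/5$.

The sets $N(H)$ are disjoint subsets of $X$. So $|X|-k\le b\le 5|X|/k$, and the bound follows.
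\end{Proof}

From now on all objects depend on $k$, and we pass freely to subsequences. For a set $A$ of $O(k)$ vertices, we write $\mu(A)=\lim |A|/k$ and call this its \textit{measure}. \textit{Almost all} of $A$ means all but $o(k)$ of its vertices. A statement proved for every sequence of choices holds with uniform error terms, since otherwise one could choose a sequence that violates it.

Thus $\mu(N(v))\le\mu(K(v))\le1$ for every vertex $v$, and every vertex of a target has neighbors of measure at least $1/2$ in that target. For each target $T$, fix an embedding of $F$ onto $T$. The \textit{role} in $T$ of one of its vertices is the corresponding vertex of $F$.

A \textit{fan} is a pair $(A,U)$ with $A\subseteq U$ and $\mu(A)>0$ such that
\[
 e(A',B)\ge |A'||B|/2-o(k^2) \quad\text{uniformly for } A'\subseteq A \text{ and } B\subseteq U .
\]
Say that $x$ is \textit{typical} for $B$ if $\mu(N(x)\cap B)\ge\mu(B)/2$. In a fan, for any given $B\subseteq U$, almost all vertices of $A$ are typical for $B$. In particular $\mu(U)\le2$.

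By Lemma~\ref{l:props}(b), the pair $(T,T)$ is a fan for every target $T$. Likewise, if $(A,U)$ is a fan and $\mu(A\cap T)>0$, then $(A\cap T,U\cup T)$ is a fan.

\subsection{How Targets Overlap}

\begin{claim} \label{c:fan}
Every fan $(A,U)$ satisfies $\mu(A)+\mu(U)\le2$.
\end{claim}
\begin{Proof}
Suppose $\mu(A)+\mu(U)>2$. We first construct a new fan with the same property.

Choose any $x\in A$ that is typical for $U$ and for $U-A$. Let $B=A\cup(N(x)\cap U)$. Then $\mu(B)\ge(\mu(A)+\mu(U))/2>1$. So a subset of $A$ of positive measure lies outside $K(x)$. In this subset choose $z$ typical for both $B$ and $N(x)\cap U$. Then $z$ is within distance $2$ of $x$, so it lies in a target $T$ missed by $x$.

We have $T\cap B=T\cap A$, and counting the neighbors of $z$ gives
\[
 1\ge \tfrac12+\tfrac12\mu(B)-\mu(A\cap T).
\]
So $\mu(A\cap T)>0$, and $(A\cap T,U\cup T)$ is a fan. Since $T$ avoids $N(x)$, it satisfies
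\[
 \mu(A\cap T)+\mu(U\cup T)\ge 1+\mu(B)>2
 \quad\text{and}\quad
 \mu(U\cup T)\ge 1+\mu(U)/2 .
\]

Repeat this step, starting from $(A_0,U_0)=(A,U)$. We get vertices $x_i\in A_i$, targets $T_{i+1}$ missed by $x_i$, and fans given by $A_{i+1}=A_i\cap T_{i+1}$ and $U_{i+1}=U_i\cup T_{i+1}$. Almost all of $A_i$ is available for $x_i$, so we also take $x_i$ typical for each $U_i-T_m$ with $m\le i$. Put $\delta=1/100$. As $\mu(U_0)>1$, we have $2-\delta\le\mu(U_i)\le2$ for $i\ge7$.

Let $8\le m<i$. The part of $T_i$ outside $U_{i-1}$ has measure at most $\delta$. The part in $U_{i-1}-T_m$ has measure at most $1/2$, since it avoids $N(x_{i-1})$. Hence
\[
 \mu(T_m\cap T_i)\ge \tfrac12-\delta .
\]
Let $Y_{mi}$ be the set of vertices of $T_m\cap T_i$ whose roles in the two targets differ. Extend the map from roles in $T_m$ to roles in $T_i$ to a permutation, and apply Lemma~\ref{l:props}(c). It shows that the edge density is at least $3/4-o(1)$ between any two subsets of $T_m\cap T_i$ of positive measure, provided one of them lies in $Y_{mi}$.

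So the average degree in $A_i$, divided by $k$, is in the limit at least $\mu(U_i)/2+\mu(Y_{mi})/4$. This gives $\mu(Y_{mi})\le2\delta$. Also $\mu(A_i\cap Y_{mi})=0$, since otherwise the same average over that set would be at least $\mu(U_i)/2+\mu(T_m\cap T_i)/4>1$. Thus we may choose each $x_i$ to have the same role, say $u_i$, in all of $T_8,\ldots,T_i$.

Now let $8\le m\le i\le10$, and let $a$ be a neighbor of $u_i$ in $F$. The vertex of $T_m$ with role $a$ is adjacent to $x_i$, so it is not in $T_{i+1}$. Therefore the vertex of $T_{i+1}$ with role $a$ either is outside $T_m$ or is in $Y_{m,i+1}$. It follows that the part of $T_{i+1}$ outside $T_8\cup\cdots\cup T_i$ has measure at least $1/2-6\delta$. So $\mu(U_{11})\ge 1+3(1/2-6\delta)>2$, a contradiction.
\end{Proof}

\begin{claim} \label{c:hit}
Let $S$ be a target and fix $\eps\in(0,1)$. Then almost all vertices of $S$ hit every target that has at least $\eps k$ vertices in $S$.
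\end{claim}
\begin{Proof}
Suppose the vertices of $S$ that miss such a target form a set of positive measure. By Lemma~\ref{l:props}(b), given at least $\eps k$ vertices of a target, all but $O(k^{3/4})$ vertices of that target have at least $\eps k/3$ neighbors among them. We use this twice.

First, put $L=\lfloor\log\log k\rfloor$. We can successively choose vertices $x_1,\ldots,x_L$ of $S$ and targets $T_1,\ldots,T_L$ with $|T_j\cap S|\ge\eps k$, such that $x_j$ misses $T_j$ but has at least $\eps k/3$ neighbors in each earlier $T_i$. Thus $|T_i\cap T_j|\le(1-\eps/3)k$ for $i\ne j$.

Second, let $\Omega$ be the set of vertices with at least $\eps k/3$ neighbors in $S$. Then all but $O(k^{3/4})$ vertices of each $T_i$ lie in $\Omega$. Also $|\Omega|\le4k/\eps$ by Claim~\ref{c:K}.

By Ramsey's theorem we may pass to a subfamily of the $T_i$, whose size still tends to infinity, in which all pairwise intersections have size $(c+o(1))k$. Here $c\le1-\eps/3$ is a constant. Let $f(a)$ be the proportion of these targets that contain~$a$, and $g(a,b)$ the proportion that contain both $a$ and $b$. Then
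\[
 \sum_a f(a)=k \quad\text{and}\quad \sum_a f(a)^2=(c+o(1))k .
\]
Expanding in terms of the sizes $|T_i\cap T_j|$ shows that each of the sums $\sum g(a,b)^2$, $\sum g(a,b)f(a)f(b)$, and $\sum f(a)^2f(b)^2$ equals $(c^2+o(1))k^2$. Hence
\[
 \sum_{a,b}\bigl(g(a,b)-f(a)f(b)\bigr)^2=o(k^2).
\]

Let $W$ be the set of vertices $a$ with $f(a)\ge\eps^2/100$. By the last equation, all but $o(k^2)$ pairs in $W\times W$ lie in a common $T_i$. Split $W$ into at most $2^L$ cells according to membership in the $T_i$, and apply Lemma~\ref{l:props}(b) to each pair of cells that lie in a common target. The total error is at most $4^Lk^{7/4}+o(k^2)$, so $(W,W)$ satisfies the density condition for a fan.

The sum of $f$ outside $W$ is at most $\eps^2|\Omega|/100+o(k)\le(\eps/25+o(1))k$. So by the Cauchy--Schwarz inequality,
\[
 \mu(W)\ge \frac{(1-\eps/25)^2}{1-\eps/3}>1 .
\]
This contradicts Claim~\ref{c:fan}.
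\end{Proof}

\begin{claim} \label{c:zeroOne}
For any two targets $S$ and $T$, the measure of $S\cap T$ is $0$ or $1$.
\end{claim}
\begin{Proof}
Suppose $\alpha=\mu(S\cap T)$ is strictly between $0$ and $1$. Fix a positive $\eps$ less than both $\alpha/2$ and $(1-\alpha)/4$.

Almost all $z\in S\cap T$ are typical for $S\cup T$, and so have neighbors of measure at most $\alpha/2$ outside $S\cup T$. Every target containing such a $z$ meets $S\cup T$ in measure at least $(1-\alpha)/2$, and so has at least $\eps k$ vertices in $S$ or in $T$. By Claim~\ref{c:hit}, almost all vertices of $S\cap T$ clear the set $C_1$ of these $z$, which has measure $\alpha$.

Let $Z$ be the set of vertices of $S$ that lie in a target with fewer than $\eps k$ vertices in $S$. By Claim~\ref{c:hit}, almost all vertices of $S$ clear $C_2=S-Z$.

A vertex $x\in Z$ has neighbors of measure at least $1/2-\eps$ outside $S$. If it clears a set $C\subseteq S$ and is typical for $S-C$, then
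\[
 1\ge\mu(K(x))\ge \tfrac12-\eps+\mu(C)+\tfrac12(1-\mu(C)),
\]
so that $\mu(C)\le2\eps<\alpha$. Taking $C=C_1$ shows that $\mu(Z\cap T)=0$, and so $\mu(C_2)\ge\alpha$. Taking $C=C_2$ then shows that $\mu(Z)=0$.

So almost all vertices $x$ of $S\cap T$ clear almost all of $S$. If such an $x$ is typical for $T-S$, then $\mu(K(x))\ge1+(1-\alpha)/2$, a contradiction.
\end{Proof}

\subsection{Hitting the Shared Targets}

By Claim~\ref{c:zeroOne}, any two targets have $o(k)$ or $k-o(k)$ vertices in common. So the targets fall into \textit{classes} of nearly equal targets. A vertex \textit{belongs} to a class if it lies in one of its targets, and it then hits all of them. By Claim~\ref{c:K}, no vertex belongs to three classes. Call a vertex \textit{shared} if it belongs to two.

A target with no shared vertex is safe. So by Claim~\ref{c:someUnsafe} there is a shared vertex. Form the graph whose nodes are the classes, with two classes adjacent if some vertex belongs to both, and take a nontrivial component of it. Say this component has $m$ classes, and let $X$ be the union of their targets.

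The set $X$ is connected in $G$, and every target that meets $X$ lies inside $X$. Choose one representative target from each of the $m$ classes. Each vertex is in at most two representatives, so $m\le2|X|/k$.

\begin{claim} \label{c:spread}
Let $S$ be a representative. At least $k/2-o(k)$ vertices of $S$ are shared, and only $o(k)$ vertices of $S$ belong to any one other class.
\end{claim}
\begin{Proof}
Some shared vertex $x$ belongs to the class of $S$. It has neighbors of measure at least $1/2$ outside $S$. It clears the unshared vertices of $S$, and is within distance $2$ of almost all of $S$. So the unshared vertices have measure at most $1/2$.

Suppose the set $C$ of vertices of $S$ that belong to some other given class has positive measure. Every vertex of $C$ clears $C$. Choose $x\in C$ typical for $S-C$. Then $\mu(K(x))\ge\frac12+\mu(C)+\frac12(1-\mu(C))>1$, a contradiction.
\end{Proof}

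\begin{claim} \label{c:cheap}
The targets inside $X$ can be hit by at most $0.6\,|X|/k$ vertices.
\end{claim}
\begin{Proof}
Put each vertex of $X$ in a set $D$ independently with probability $1/(2k)$. Let $S$ be a representative. For each shared $y\in S$, choose a set $N_y$ of $\lceil k/3\rceil$ neighbors of $y$ in a target of its other class. The event that $D$ meets $N_y$ has probability at least $1-e^{-1/6}>0.15$.

If $y$ and $y'$ have different other classes, then $|N_y\cap N_{y'}|=o(k)$, and so their events have covariance $o(1)$. By Claim~\ref{c:spread}, this holds for all but $o(k^2)$ pairs. So by Chebyshev's inequality, with probability $1-o(1)$ the set $D$ dominates at least $k/20$ vertices of $S$. In that case it hits every target in the class of $S$.

For each class where this fails, add to $D$ one vertex that belongs to the class. The expected size of the resulting set is at most $|X|/(2k)+o(m)$.
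\end{Proof}

Finally, suppose $G-X$ has an exceptional component $H$. Then $H$ is a target. Any target that meets $H$ avoids $X$ and so equals $H$. Thus $H$ is safe. Also $G-H$ is connected, since $X$ is. This contradicts Claim~\ref{c:safe}.

So no component of $G-X$ is exceptional, and Claim~\ref{c:cheap} gives
\[
 \iota(G)\le \frac{0.6\,|X|}{k}+\frac{n-|X|}{k+1}\le\frac{n}{k+1}.
\]
This contradiction proves Theorem~\ref{t:random}.

\section{Further Thoughts}

Theorem~\ref{t:random} needs more than quasirandomness. Let $G$ be a Paley graph of prime order $2k+1$, and let $F$ be induced by the nonneighbors of a vertex. For large $k$, standard character-sum estimates show that $F$ has properties (a) and (b) of Lemma~\ref{l:props}. Yet $G$ is vertex-transitive, so $\iota(G,F)=2>n/(k+1)$. Thus property~(c) cannot be dropped. Our proof also uses the edge probability $1/2$, and we do not know what happens for sparser random graphs. The constants for long paths and cycles remain open as well.

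It is natural to ask whether the two theorems of~\cite{BG} extend to the graphs $F$ considered here. Is every sufficiently big connected graph with $\iota(G,F)=n/(k+1)$ built from hooks and exceptional pendants? And does every connected graph that is not exceptional have $k+1$ disjoint $F$-isolating sets? For complete graphs $F$, the latter question was raised by Zhang, Yang, and Jin~\cite{ZYJ}.

\end{document}
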